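\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\dc}{\mathbin{\dot\cup}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}

\begin{document}

\title[Vector bundles on nearby metric spaces]{Sharp Bounds for Vector Bundles\\ on Nearby Metric Spaces}
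\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rieffel showed that a vector bundle given by an $n\times n$ projection-valued function of Lipschitz constant $r$ has a well-defined Lipschitz counterpart on a space at Hausdorff distance $\e$, provided that $\e r$ is below a threshold of order $1/n$. We replace this threshold by $1/\sqrt8$, and we show that no larger constant works for all $n$. For bundles of rank $k$ the Lipschitz constant increases by a factor of order $\sqrt{k(n-k)}$. This order is also best possible, and we find the exact limit of the best factor as $\e r\to0$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper determines how close two compact metric spaces must be in order that a vector bundle on one of them can be carried over to the other, and how much faster the bundle may have to twist when it arrives. The framework is due to Rieffel \cite{R}. A bundle on $X$ is described by a function $p$ whose values are $n\times n$ projections, and its rate of twisting is the Lipschitz constant $L(p)$ for the operator norm. Suppose that $X\dc Y$ has a metric for which the Hausdorff distance between $X$ and $Y$ is less than $\e$. The main result of \cite{R}, Theorem 6.5, assigns an isomorphism class of bundles on $Y$ to each path component of $\{p:L(p)<r\}$, with control of Lipschitz constants, under the hypothesis
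\[
\e\lambda_n r<1/14 .
\]
Here $\lambda_n$ is a Lipschitz extension constant for functions with values in the self-adjoint matrices. It has order $n$ by \cite{R1}, and Lipschitz constants increase by a factor of this order in passing from $X$ to $Y$.

The monopole bundles on the two-sphere show what the factor $\lambda_n$ costs. The natural projection for charge $j$ has Lipschitz constant $|j|^{1/2}$, so one expects an $\e$-dense finite set to detect charges up to about $\e^{-2}$. But this projection has size $|j|+1$, and the hypothesis above then stops at about $\e^{-2/3}$. Even bordering a projection with zeros, which changes neither the bundle nor $L(p)$, will eventually violate the hypothesis. After Corollary 6.3 of \cite{R} Rieffel asks whether a method adapted to projections could give a smaller increase of the Lipschitz constant, and at the end of that section he points out the difficulty of relating projections of different sizes. The following result addresses both matters. Call a projection-valued function $q$ on $Y$ a \emph{counterpart} of $p$ if $\|p(x)-q(y)\|<1/\sqrt2$ whenever $x$ and $y$ are within distance $\e$. The $q$'s allowed in Rieffel's theorem are all counterparts in this sense.

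\begin{introtheorem}[Short form of Theorem \ref{main}]
Suppose that $\e r<1/\sqrt8$. Let $p_t$ be a path of functions on $X$ whose values are real or complex $n\times n$ projections of rank at most $k$, with $L(p_t)\le r$. Then there is a path $q_t$ of counterparts of the $p_t$ such that
\[
L(p_t\oplus q_t)\le 90\,(1-8\e^2r^2)^{-5/2}\,\sqrt{kn}\;r .
\]
Every counterpart of $p_0$ is homotopic to every counterpart of $p_1$, with control of Lipschitz constants. In particular, they determine isomorphic bundles on $Y$.
\end{introtheorem}

We prove that this is sharp in two respects. The number $1/\sqrt8$ cannot be increased, even if one asks only for a continuous counterpart (Theorem \ref{bott}). For $k\le n/2$, to which one reduces by passing to $1-p$, the order $\sqrt{kn}$ cannot be lowered, however small $\e r$ may be (Theorem \ref{lower}). Moreover, as $\e r\to0$ the best factor converges to an explicit constant $\kappa_{k,n}$ (Theorem \ref{limit}). For line bundles the correct order is thus $\sqrt n$ rather than $n$. We have not optimized the number $90$ or the exponent $5/2$, and in the range where Rieffel's theorem applies his bound may be numerically the smaller one.

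Let us compare this with other work. That a merely continuous counterpart exists when $\e L(p)$ is below some absolute constant can be seen with a partition of unity. Arguments of this kind underlie the reconstruction of bundles from finite samples by Tinarrage \cite{T} and by Scoccola and Perea \cite{SP}. The number $1/\sqrt8$ occurs in Theorem B of \cite{SP}, but for the Lipschitz constant in the Frobenius norm, which for rank $k$ is between $\sqrt2$ and $\sqrt{2k}$ times $L(p)$, and the conclusion there concerns homotopy classes only. The main difficulty for us is to have a threshold independent of $n$ and, at the same time, the right Lipschitz bound on arbitrary compact metric spaces. When $X$ is doubling, the extension theorem of Lee and Naor \cite{LN} allows one to replace $\lambda_n$ by a multiple of the doubling dimension. The resulting threshold depends on that dimension, and in Proposition \ref{doubling} we raise it to $1/\sqrt8$ as well. Lipschitz projections of unrestricted size are also the basis of the Lipschitz controlled $K$-theory used in \cite{WXYZ}. For quantum metric spaces, which we do not treat, see \cite{R2,La}.

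The first three sections contain the definitions, two facts about matrices, and the uniqueness of counterparts. In Section \ref{sec:solve} we show how to choose an approximate solution of a system of linear inequalities for a matrix so that it depends on the data in a Lipschitz manner. This takes the place of the linear projections used in \cite{R}. It yields the extension theorem in Section \ref{sec:extend} and the main theorem in Section \ref{sec:main}. The next three sections concern sharpness, and the last one returns to two of Rieffel's examples.

\tableofcontents

\section{The setting}\label{sec:setting}

Throughout, $\bF$ is $\bR$ or $\bC$, $M_n=M_n(\bF)$, and $M_n^s$ is the real vector space of self-adjoint elements of $M_n$. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$. By a \emph{projection on} a compact metric space we mean a continuous function $p$ from that space to the self-adjoint idempotents of $M_n$. Its Lipschitz constant for the operator norm, possibly infinite, is $L(p)$. Paths are indexed by $[0,1]$ and are continuous for the supremum norm. We use the standard facts that projections at uniform distance less than $1$ are homotopic, and that homotopic projections determine isomorphic bundles.

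Let $X$ and $Y$ be non-empty closed subsets of a compact metric space $(Z,\rho)$ whose Hausdorff distance is at most $\e$, where $\e>0$. Two cases will occur. In the first, $Y=Z$, and we say that $X$ is \emph{$\e$-dense} in $Z$. In the second, $Z=X\dc Y$, and we write $p\oplus q$ for the function on $Z$ which is $p$ on $X$ and $q$ on $Y$.

\begin{definition}
For projections $p$ on $X$ and $q$ on $Y$ of the same size, set
\[
\Delta(p,q)=\max\{\|p(x)-q(y)\|: x\in X,\ y\in Y,\ \rho(x,y)\le\e\}.
\]
We say that $p$ and $q$ are \emph{counterparts} if $\Delta(p,q)<1/\sqrt2$.
\end{definition}

This relation is symmetric in $X$ and $Y$, and $\Delta$ is continuous in $p$ and $q$. For $Z=X\dc Y$ we have $\Delta(p,q)\le\e L(p\oplus q)$. So the condition $\e L(p\oplus q)<1/2$, by which projections are paired in \cite{R}, implies that $\Delta(p,q)<1/2$.

Our examples will be constructed in the first case, and they transfer to the second as follows. Let $X$ be $\e$-dense in $Z$ and let $\sigma>0$. Take $Y$ to be a copy of $Z$, and declare the distance from $x\in X$ to $y\in Y$ to be $\rho(x,y)+\sigma$. This gives a metric on $X\dc Y$ for which the Hausdorff distance is at most $\e+\sigma$. If $q$ is a counterpart of $p$ at this scale, then its restriction to the copy of $X$ in $Y$ is at distance less than $1$ from $p$, and hence is homotopic to $p$.

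\section{Projections and symmetries}

For $a,b\in M_n^s$ put $a\bullet b=(ab+ba)/2$. For a projection $e\in M_n$ let $s_e=2e-1$ be the corresponding symmetry. On expanding $(s_e-s_{e'})^2$ we find that
\begin{equation}\label{jordan}
s_e\bullet s_{e'}=1-2(e-e')^2 .
\end{equation}
For invertible $b\in M_n^s$ let $\chi(b)=(1+\sgn b)/2$ be its positive spectral projection. The following estimate is essentially Proposition 3.1 of Li \cite{Li}.

\begin{lemma}\label{sign}
If $b,b'\in M_n^s$ and $|b|,|b'|\ge c>0$, then
\[
\|\chi(b)-\chi(b')\|\le(2c)^{-1}\|b-b'\|.
\]
\end{lemma}

\begin{proof}
We have $\sgn b=\lim_{T\to\infty}\pi^{-1}\int_{-T}^T(b+it)^{-1}dt$. The resolvent identity gives
$\|(b+it)^{-1}-(b'+it)^{-1}\|\le\|b-b'\|(c^2+t^2)^{-1}$, and the integral of $(c^2+t^2)^{-1}$ over $\bR$ is $\pi/c$.
\end{proof}

We will obtain invertibility of $b$ from a positivity condition, which can hold even when $b$ is far from every symmetry. The next lemma is a relative of the $\tan2\theta$ theorem of Davis and Kahan \cite{DK}. Compare also the convexity of operator-norm balls in unitary groups studied in \cite{Mi}.

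\begin{keylemma}\label{key}
Let $e\in M_n$ be a projection, and let $b\in M_n^s$ satisfy $\|b\|\le1$ and $s_e\bullet b\ge c>0$. Then $|b|\ge c$ and
\[
\|e-\chi(b)\|^2\le(1-c)/2 .
\]
If in addition $b$ commutes with $e$, then $\chi(b)=e$.
\end{keylemma}

\begin{proof}
For each unit vector $u$ we have $c\le\re\langle bu,s_eu\rangle\le\|bu\|$. Thus $|b|\ge c$. Let $H_\pm$ be the positive and negative spectral subspaces of $b$, and let $s_\pm$ be the compressions of $s_e$ to them. Let $u\in H_+$ be a unit eigenvector of $s_+$, with eigenvalue $\lambda$. Because $bu\in H_+$,
\[
c\le\re\langle bu,s_eu\rangle=\lambda\langle bu,u\rangle .
\]
Since $0<\langle bu,u\rangle\le1$, we get $\lambda\ge c$. So $s_+\ge c$, and in the same way $-s_-\ge c$. But $s_e\bullet\sgn b$ is the block diagonal matrix with blocks $s_+$ and $-s_-$. Hence $s_e\bullet\sgn b\ge c$, and \eqref{jordan} gives the stated inequality. Finally, commuting projections at distance less than $1$ are equal.
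\end{proof}

\section{The uniqueness of counterparts}

The next theorem allows us to change the two ends of a path of counterparts while leaving the path on $X$ as it is. No smallness of Lipschitz constants is required.

\begin{theorem}\label{unique}
Let $0<\theta<1/\sqrt2$. Let $p_t$ and $\tilde q_t$ be paths of projections on $X$ and $Y$ with $\Delta(p_t,\tilde q_t)<\theta$ for all $t$. Let $q_0,q_1$ be projections on $Y$ with $\Delta(p_j,q_j)<\theta$ for $j=0,1$. Then there is a path $q_t$ from $q_0$ to $q_1$ such that $\Delta(p_t,q_t)<\theta$ and
\[
L(q_t)\le(1-2\theta^2)^{-1}\Big(2\sup_{t'}L(\tilde q_{t'})+\max_{j=0,1} L(q_j)\Big)
\]
for all $t$. At each point $y$ where $q_j(y)=\tilde q_j(y)$ for $j=0,1$, we have $q_t(y)=\tilde q_t(y)$ for all $t$.
\end{theorem}

\begin{proof}
Let $s_t$, $\tilde w_t$, $w_j$ be the symmetry-valued functions corresponding to $p_t$, $\tilde q_t$, $q_j$, and let $c=1-2\theta^2$. By \eqref{jordan} and compactness there is a $c'>c$ such that
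\[
s_t(x)\bullet\tilde w_t(y)\ge c',\qquad s_j(x)\bullet w_j(y)\ge c'
\]
for all $t$ and $j$ whenever $\rho(x,y)\le\e$. Choose $\zeta>0$ with $(c'-2\zeta)/(1+\zeta)>c$. Then choose $\sigma\in(0,1/2)$ so that $s_t$ and $\tilde w_t$ vary by at most $\zeta$ on $t$-intervals of length $\sigma$. With $\phi(t)=\max\{0,1-t/\sigma\}$, set
\[
b_t=\tilde w_t+\phi(t)(w_0-\tilde w_0)+\phi(1-t)(w_1-\tilde w_1).
\]
For $t\le\sigma$, the function $b_t$ is within $\zeta$ of a convex combination of $\tilde w_0$ and $w_0$, and $s_t$ is within $\zeta$ of $s_0$. Therefore
\[
\|b_t(y)\|\le1+\zeta,\qquad s_t(x)\bullet b_t(y)\ge c'-2\zeta\quad\text{when }\rho(x,y)\le\e .
\]
The same argument gives these inequalities for $t\ge1-\sigma$, and they are clear for the remaining $t$. Every $y$ is within $\e$ of some $x$, so Key Lemma \ref{key} applies to $b_t(y)/(1+\zeta)$. It shows that $|b_t(y)|\ge c$, and that $q_t=\chi(b_t)$ satisfies $\Delta(p_t,q_t)<\theta$. We have $b_0=w_0$ and $b_1=w_1$, so the ends are correct. Continuity and the bound for $L(q_t)$ follow from Lemma \ref{sign}. The last assertion is immediate from the formula for $b_t$.
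\end{proof}

Taking constant paths, we see that any two counterparts of one projection are homotopic.

\section{Lipschitz solutions of linear inequalities}\label{sec:solve}

Let $S$ be the unit sphere of $\bF^n$, let $\Omega=S\times S$, and let $\mu$ be the product of the rotation-invariant probability measures. Let $C(\Omega)$ be the space of real continuous functions on $\Omega$, with the supremum norm. For $b\in M_n^s$ set
\[
\hat b(u,v)=\re(v^*bu).
\]
Then $b\mapsto\hat b$ is a linear isometry of $M_n^s$ into $C(\Omega)$. Let $\cB$ be the closed unit ball of $M_n^s$.

Given $f\in C(\Omega)$, we look for a $b\in\cB$ which nearly satisfies $\hat b\ge f$. We minimize a smoothed maximum of $f-\hat b$ plus a quadratic penalty. Both devices are familiar in convex optimization; see \cite{N,EMMZ} for the smoothing and \cite{BE} for the stabilizing effect of the penalty. What matters here is that the smoothing contributes the dimension of $\Omega$, the penalty contributes the rank, and the Lipschitz constant is the square root of their product.

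\begin{proposition}\label{solve}
Let $1\le k\le n$ and $0<\eta\le1$. There is a map $\Phi:C(\Omega)\to\cB$ with the following properties.
\begin{itemize}
\item[a)] Its Lipschitz constant is at most $\eta^{-1}\sqrt{18kn\log(54/\eta)}$.
\item[b)] Suppose that $f$ is $2$-Lipschitz in each variable, and that $f\le\hat s_e$ for some projection $e$ of rank at most $k$. Then $b=\Phi(f)$ satisfies $\hat b\ge f-\eta$.
\item[c)] If $w\in M_n$ is unitary and $f(wu,wv)=f(u,v)$ for all $u,v$, then $\Phi(f)$ commutes with $w$.
\end{itemize}
\end{proposition}

\begin{proof}
Set $\alpha=\eta/(12k)$ and $\beta=12n\eta^{-1}\log(54/\eta)$, and define
\[
\Psi(h)=\beta^{-1}\log\int_\Omega\exp(\beta h)\,d\mu,\qquad
F_f(b)=\Psi(f-\hat b)+\alpha\|b+1\|_2^2 .
\]
Let $\mu_h$ be the probability measure proportional to $\exp(\beta h)\mu$, and write $\Cov_h$ and $\Var_h$ for covariance and variance with respect to it. Differentiation gives, for $g,g'\in C(\Omega)$,
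\[
\Psi'(h)(g)=\int g\,d\mu_h,\qquad \Psi''(h)(g,g')=\beta\Cov_h(g,g').
\]
Thus $\Psi$ is convex and $F_f$ is strictly convex. We let $\Phi(f)$ be the unique point at which $F_f$ attains its minimum on the compact convex set $\cB$. In the situation of c) we have $F_f(w^*bw)=F_f(b)$, and so c) follows from uniqueness.

To prove a), let $b_j=\Phi(f_j)$ and $h_j=f_j-\hat b_j$ for $j=0,1$. Put $a=b_1-b_0$ and $g=f_1-f_0$. The derivative of $F_{f_0}$ at $b_0$ in the direction $a$ is non-negative, as is that of $F_{f_1}$ at $b_1$ in the direction $-a$. That is,
\begin{align*}
-\Psi'(h_0)(\hat a)+2\alpha\operatorname{tr}((b_0+1)a)&\ge0,\\
\Psi'(h_1)(\hat a)-2\alpha\operatorname{tr}((b_1+1)a)&\ge0 .
\end{align*}
We add these. With $h_t=h_0+t(g-\hat a)$ the result is
\[
2\alpha\|a\|_2^2\le\Psi'(h_1)(\hat a)-\Psi'(h_0)(\hat a)
=\beta\int_0^1\Cov_{h_t}(\hat a,\,g-\hat a)\,dt .
\]
For any probability measure,
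\[
\Cov(\hat a,\,g-\hat a)=\tfrac14\Var(g)-\Var(\hat a-g/2)\le\tfrac14\|g\|^2 .
\]
Hence $\|a\|^2\le\|a\|_2^2\le(\beta/8\alpha)\|g\|^2$, which is a).

For b), note that $\Psi(f-\hat s_e)\le0$ and $\|s_e+1\|_2^2\le4k$. So
\[
\Psi(f-\hat b)\le F_f(b)\le F_f(s_e)\le4\alpha k=\eta/3 .
\]
Let $\delta=\eta/18$. By comparison of volumes, a maximal $\delta$-separated subset of $S$ has at most $(3/\delta)^{2n}$ points. Therefore each closed ball of radius $\delta$ in $S$ has measure at least $(\delta/3)^{2n}$. The function $f-\hat b$ is $3$-Lipschitz in each variable, so it is within $6\delta$ of its maximum on a product of two such balls. It follows that
\[
\Psi(f-\hat b)\ge\max(f-\hat b)-6\delta-4n\beta^{-1}\log(3/\delta)
=\max(f-\hat b)-2\eta/3 .
\]
The two estimates together give $\max(f-\hat b)\le\eta$.
\end{proof}

\section{Extending projections}\label{sec:extend}

In this section $X$ is $\e$-dense in $Z$.

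\begin{notation}\label{constants}
Let $r>0$ satisfy $\e r<1/\sqrt8$, and let $1\le k\le n$. We set
\[
\g=1-8\e^2r^2,\qquad \theta=\tfrac12\sqrt{2-\g},\qquad K=90\,\g^{-5/2}\sqrt{kn}.
\]
Then $0<\g<1$, $\ 1/2<\theta<1/\sqrt2$, and $1-2\theta^2=\g/2$.
\end{notation}

\begin{theorem}\label{extend}
To each projection $p$ on $X$ of size $n$, with rank at most $k$ at every point and with $L(p)\le r$, one can assign a projection $Ep$ on $Z$ which extends $p$, depends continuously on $p$ for the supremum norm, and satisfies
\[
\Delta(p,Ep)<\theta,\qquad L(Ep)\le Kr .
\]
\end{theorem}

\begin{proof}
Let $s=2p-1$, so that $L(s)\le2r$, and let $\tau=2\e r$. Then $\g=1-2\tau^2$. For each $(u,v)\in\Omega$ we extend the scalar function $x\mapsto\|s(x)u-v\|$ to $Z$ by McShane's formula \cite{Mc}:
\[
g_z(u,v)=\min_{x\in X}\big(\|s(x)u-v\|+2r\rho(z,x)\big).
\]
Each $g_z$ is non-negative and $1$-Lipschitz in $u$ and in $v$. Also $\|g_z-g_{z'}\|\le2r\rho(z,z')$, and $g_x(u,v)=\|s(x)u-v\|$ for $x\in X$. For $t\ge0$ let $\psi(t)=1-\frac12\min\{t,2\}^2$. This function is non-increasing and $2$-Lipschitz, and since $s(x)u$ and $v$ are unit vectors, $\psi(g_x)=\widehat{s(x)}$. With $\Phi$ as in Proposition \ref{solve} for $\eta=\g/3$, we set
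\[
f_z=\psi(g_z+\tau),\qquad b(z)=\Phi(f_z).
\]

Let $z\in Z$, and let $x$ be any point of $X$ with $\rho(z,x)\le\e$. Then $\|g_z-g_x\|\le\tau$. On the one hand this gives $g_z+\tau\ge g_x$, so that $f_z\le\widehat{s(x)}$. Thus part b) of Proposition \ref{solve} applies to $f_z$. On the other hand, for each unit vector $u$ it gives $g_z(u,s(x)u)\le\tau$, so that
\[
f_z(u,s(x)u)\ge\psi(2\tau)=\g .
\]
Consequently $\re\langle b(z)u,s(x)u\rangle\ge\g-\eta$. We have shown that
\begin{equation}\label{positive}
s(x)\bullet b(z)\ge2\g/3\qquad\text{whenever }x\in X,\ \rho(z,x)\le\e .
\end{equation}
By Key Lemma \ref{key} we have $|b(z)|\ge2\g/3$ for every $z$, and $Ep=\chi(b)$ satisfies
\[
\Delta(p,Ep)^2\le(1-2\g/3)/2<\theta^2 .
\]

If $x\in X$, then $g_x$, and hence $f_x$, is unchanged when $s(x)$ is applied to both variables. By part c) of Proposition \ref{solve}, $b(x)$ commutes with $p(x)$. So $(Ep)(x)=p(x)$ by the last part of the Key Lemma.

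Since $\log(162/\g)\le\g^{-1}\log162<5.1\,\g^{-1}$, the Lipschitz constant of $\Phi$ is at most $30\g^{-3/2}\sqrt{kn}$. The map $z\mapsto f_z$ is $4r$-Lipschitz. Lemma \ref{sign} now gives
\[
L(Ep)\le\frac3{4\g}\cdot30\g^{-3/2}\sqrt{kn}\cdot4r=Kr .
\]
Finally, replacing $p$ by $p'$ changes each $f_z$ by at most $4\|p-p'\|_\infty$. The same calculation then gives $\|Ep-Ep'\|_\infty\le K\|p-p'\|_\infty$.
\end{proof}

If one knows something about the geometry of $X$, then $n$ can be removed from the Lipschitz bound too. The proof below adapts the kernel by which Bru\`e, Di Marino and Stra \cite{BDS} reproved the theorem of Lee and Naor \cite{LN}. We only narrow its support so that the Key Lemma applies. Nothing is assumed about $Z$.

\begin{proposition}\label{doubling}
Let $d\ge1$, and suppose that $X$ carries a finite Borel measure $\nu$ such that
$0<\nu(B(x,2a))\le2^d\nu(B(x,a))$ for all closed balls $B(x,a)$ of $X$ with $a>0$. Then Theorem \ref{extend} holds for all $n$ and $k$ with $K=30000\,d\,\g^{-3}$.
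\end{proposition}

\begin{proof}
Let $\eta=\g/9$ and $m=d\lceil\log_2(6/\eta)\rceil$, so that $m\le7d/\g$. Write $\delta_z=\rho(z,X)$. For $z\notin X$ define, on $X$,
\[
\varphi_z(x)=\max\{0,(1+\eta)\delta_z-\rho(z,x)\},\qquad
\nu_z=W_z^{-1}\varphi_z^m\,\nu ,
\]
where $W_z=\int\varphi_z^m\,d\nu$. For $z\in X$ let $\nu_z$ be the unit mass at $z$. With $s=2p-1$, set $b(z)=\int s\,d\nu_z$. If $x\in X$, $\rho(z,x)\le\e$, and $x'$ is in the support of $\nu_z$, then $\rho(x,x')\le2(1+\eta)\e$. So by \eqref{jordan},
\[
s(x)\bullet s(x')\ge1-(1+\eta)^2(1-\g)\ge\g-3\eta=2\g/3 .
\]
Thus \eqref{positive} holds. As before, $Ep=\chi(b)$ extends $p$, is continuous in $p$, and satisfies $\Delta(p,Ep)<\theta$ and $L(Ep)\le3L(b)/(4\g)$. It therefore suffices to prove that $L(b)\le576\,mr/\eta$.

Let $z\notin X$ and let $x_0$ be a nearest point of $X$. Then $\varphi_z$ is at least $\eta\delta_z/2$ on $B(x_0,\eta\delta_z/2)$ and vanishes off $B(x_0,3\delta_z)$. The measure of the second ball is at most $2^m$ times that of the first. H\"older's inequality gives
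\begin{equation}\label{holder}
\int\varphi_z^{m-1}d\nu\le W_z^{1-1/m}\nu(B(x_0,3\delta_z))^{1/m}\le\frac{4W_z}{\eta\delta_z}.
\end{equation}

Now let $z,z'\in Z$, with $\delta=\delta_z\ge\delta_{z'}$, and put $\sigma=\rho(z,z')$. If $\sigma\ge\delta/2$, then each point of the support of $\nu_z$ is within $9\sigma$ of each point of the support of $\nu_{z'}$, and so $\|b(z)-b(z')\|\le18r\sigma$. If $\sigma<\delta/2$, then $\delta_{z'}>\delta/2$. Since $|\varphi_z-\varphi_{z'}|\le3\sigma$, we get from \eqref{holder}
\[
\int|\varphi_z^m-\varphi_{z'}^m|\,d\nu
\le3m\sigma\int(\varphi_z^{m-1}+\varphi_{z'}^{m-1})\,d\nu
\le\frac{36m\sigma}{\eta\delta}\max\{W_z,W_{z'}\}.
\]
Hence $\nu_z-\nu_{z'}$ has total variation at most $72m\sigma/(\eta\delta)$. It has total mass $0$ and is supported in $B(x_0,4\delta)$, where $\|s-s(x_0)\|\le8r\delta$. Thus $\|b(z)-b(z')\|\le576\,mr\sigma/\eta$.
\end{proof}

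\section{Vector bundles on nearby spaces}\label{sec:main}

We can now give the precise form of our main theorem.

\begin{theorem}\label{main}
Let $X$ and $Y$ be compact metric spaces, and let $\rho$ be a metric on $X\dc Y$, extending their metrics, for which their Hausdorff distance is at most $\e$. Suppose that
\[
\e r<1/\sqrt8 ,
\]
and let $\g$, $\theta$ and $K$ be as in Notation \ref{constants}. Let $p_t$ be a path of projections on $X$, with values in $M_n(\bF)$ of rank at most $k$, such that $L(p_t)\le r$ for all $t$.
\begin{itemize}
\item[a)] There is a path $\tilde q_t$ of projections on $Y$ such that $\Delta(p_t,\tilde q_t)<\theta$ and $L(p_t\oplus\tilde q_t)\le Kr$ for all $t$.
\item[b)] Let $q_0,q_1$ be any projections on $Y$ with $\Delta(p_j,q_j)<\theta$, and let $N=\max_j L(p_j\oplus q_j)$. Then there is a path $q_t$ from $q_0$ to $q_1$ such that, for all $t$,
\[
\Delta(p_t,q_t)<\theta,\qquad L(p_t\oplus q_t)\le2\g^{-1}(2Kr+N).
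\]
\item[c)] Every counterpart of $p_0$ is homotopic to every counterpart of $p_1$, so that they determine isomorphic vector bundles.
\end{itemize}
If $X$ is as in Proposition \ref{doubling}, then one may take $K=30000\,d\,\g^{-3}$ instead.
\end{theorem}

\begin{proof}
The set $X$ is $\e$-dense in $Z=X\dc Y$. Define $\tilde q_t$ by $Ep_t=p_t\oplus\tilde q_t$, with $E$ as in Theorem \ref{extend} or Proposition \ref{doubling}. This proves a). For b), observe that for the pair $X\subset Z$ we have
\[
\Delta(p_j,\,p_j\oplus q_j)\le\max\{\e r,\Delta(p_j,q_j)\}<\theta .
\]
Apply Theorem \ref{unique} to this pair, with the path $Ep_t$ and the new ends $p_j\oplus q_j$. By the last assertion of that theorem, the resulting path equals $p_t$ on $X$. It satisfies the stated bound because $1-2\theta^2=\g/2$. For c), apply Theorem \ref{unique} to the path $\tilde q_t$, with $\theta$ replaced by a number sufficiently close to $1/\sqrt2$.
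\end{proof}

Thus each projection on $X$ with $\e L(p)<1/\sqrt8$, of whatever size, determines an isomorphism class of bundles on $Y$. For block diagonal projections, both $L$ and $\Delta$ are the maxima of their values on the blocks. So this assignment respects direct sums and is unaffected by bordering with zeros. It is therefore constant along homotopies which pass through larger matrices, as long as they obey a bound $L(p_t)\le r$ with $\e r<1/\sqrt8$.

One may prefer to pair projections by a Lipschitz bound alone, exactly as in Theorem 6.5 of \cite{R}. The theorem then takes the following form, in which a multiple of $\sqrt{kn}$ replaces $\lambda_n$.

\begin{corollary}\label{liponly}
Let $p_t$ be as in Theorem \ref{main}, let $R=100\sqrt{kn}\,r$, and suppose that $\e R\le1/2$. Then there are projections $q_0,q_1$ on $Y$ with $L(p_j\oplus q_j)<R$. Any such $q_0$ and $q_1$ are joined by a path with $L(p_t\oplus q_t)<6R$ for all $t$.
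\end{corollary}

\begin{proof}
We have $\e r\le1/200$, so $\g\ge0.9998$ and $Kr\le0.91R$. If $L(p_j\oplus q_j)<R$, then $\Delta(p_j,q_j)<1/2<\theta$. Now use parts a) and b) of the theorem.
\end{proof}

\section{Bott bundles and the constant $1/\sqrt8$}

Let $m$ be a positive multiple of $8$ and let $n=2^{m/2}$. We use the following facts from \cite{ABS}. There are anticommuting real symmetric $n\times n$ matrices $\Gamma_0,\dots,\Gamma_m$ whose squares are $1$. On the unit sphere $S^m\subset\bR^{m+1}$ the formula
\[
p(x)=\tfrac12\Big(1+\sum_i x_i\Gamma_i\Big)
\]
defines a projection of rank $n/2$. The reduced class of the complex bundle that it determines generates $\widetilde K(S^m)\cong\bZ$. In particular, its bundle is non-trivial over both $\bR$ and $\bC$.

Let $X=S^m$, with the metric $\rho(x,x')=\frac12|x-x'|$. The anticommutation relations give $\|p(x)-p(x')\|=\rho(x,x')$, so that $L(p)=1$.

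\begin{theorem}\label{bott}
Let
\[
\e_m=\frac1{\sqrt8}\Big(\frac{m+2}{m+1}\Big)^{1/2}.
\]
There is a compact metric space $Z$ containing $X$ as an $\e_m$-dense subset, such that the bundle of $p$ is not isomorphic to the restriction of any bundle on $Z$. Consequently, for each $t>1/\sqrt8$ there are spaces $X$ and $Y$ as in Theorem \ref{main}, and a projection $p$ on $X$ with $\e L(p)<t$ which has no counterpart on $Y$.
\end{theorem}

\begin{proof}
We use the method by which Katz \cite{K} bounded the filling radius of a sphere; see also \cite{LMO}. Write $\e=\e_m$. Embed $X$ isometrically in the real Banach space $C(X)$ by $x\mapsto\rho_x=\rho(x,\cdot)$, and let $B_x$ be the closed ball of radius $\e$ about $\rho_x$. Let $v_0,\dots,v_{m+1}$ be the vertices of a regular simplex inscribed in $S^m$. Their mutual inner products are $-1/(m+1)$, so $\rho(v_i,v_j)=2\e$ for $i\ne j$. Hence the function $f=\e+\min_i\rho_{v_i}$ lies in every $B_{v_i}$. For $x\in X$ set
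\[
h_x=\max\{\rho_x-\e,\ \min\{\rho_x+\e,\ f\}\}.
\]
This is an element of $B_x$ which depends continuously on $x$.

Given $x$, there is an $i$ with $x\cdot v_i\ge0$, because $\sum v_i=0$. For this $i$ we have $\rho(x,v_i)\le1/\sqrt2\le2\e$, so there is a function $g$ in $B_x\cap B_{v_i}$. Since $g\in B_x$, at each point of $X$ the value of $h_x$ lies between the values of $f$ and $g$. Both $f$ and $g$ are in $B_{v_i}$, and therefore so is $h_x$. Thus the segment from $\rho_x$ to $h_x$ lies in $B_x$, and the segment from $h_x$ to $f$ lies in $B_{v_i}$.

Let $Z$ be the union of all these segments. It is compact, and $X$ is $\e$-dense in it. The segments give a homotopy from the inclusion of $X$ in $Z$ to a constant map. So every bundle on $Z$ is trivial over $X$, while the bundle of $p$ is not. For the last assertion, take $m$ large and use the construction at the end of Section \ref{sec:setting} with $\sigma$ small.
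\end{proof}

\section{Lower bounds from tautological bundles}\label{sec:lower}

Let $0<k<n$, and let $G=G_{k,n}\subset M_n^s$ be the Grassmann manifold of projections of rank $k$. It is compact and connected, of real dimension $D=k(n-k)\dim_\bR\bF$. Its tangent space $\cT_e$ at $e$ consists of the matrices $a=\xi+\xi^*$ with $\xi=(1-e)\xi e$, and we have $\|a\|=\|\xi\|$. We give $G$ the Riemannian metric $|a|=\|\xi\|_2$. Note that $\|a\|\le|a|$.

The formula $\Pi(a)=\chi(2a-1)$ defines a smooth retraction onto $G$ from the set of $a\in M_n^s$ at distance less than $1/2$ from $G$. By Lemma \ref{sign},
\begin{equation}\label{dPi}
\|d\Pi_a\|\le(1-2\operatorname{dist}(a,G))^{-1}.
\end{equation}

\begin{notation}
Let $I_1$ be the mean of $|u_1|$ over the unit sphere of $\bF^k$, and let $I_2$ be the mean of $|\re v_1|$ over the unit sphere of $\bF^{n-k}$. We set
\[
\kappa=\kappa_{k,n}=D\,I_1I_2 .
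\]
\end{notation}

The Cauchy--Schwarz inequality gives $I_1\le k^{-1/2}$ and $I_2\le(k/D)^{1/2}$. Each of $I_1$ and $I_2$ is at least $\sqrt{2/\pi}$ times its upper bound. To see this, write a Gaussian vector with $l$ independent coordinates of variance $1$ as its length times an independent unit vector. The mean length is at most $\sqrt l$, while the mean modulus of a coordinate is $\sqrt{2/\pi}$ in the real case and $\sqrt\pi/2>\sqrt{2/\pi}$ in the complex case. Thus
\begin{equation}\label{kappa}
(2/\pi)\sqrt D\le\kappa\le\sqrt D .
\end{equation}

For $e\in G$ let $\mu_e$ be the product of the invariant probability measures on the unit spheres of the range and the kernel of $e$, viewed as a measure on $\Omega$. The next lemma is an averaging calculation of a kind long used for projection constants; compare \cite{GL,R1}.

\begin{lemma}\label{average}
Let $e\in G$.
\begin{itemize}
\item[a)] For $a\in\cT_e$ we have $\int|\hat a|\,d\mu_e\ge(\kappa/D)|a|$.
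\item[b)] There is a linear map $P_e:C(\Omega)\to\cT_e$ such that $\|P_ef\|\le\kappa\|f\|$ for all $f$, and $P_e\hat a=a$ for all $a\in\cT_e$. In particular $\kappa\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $a=\xi+\xi^*$ as above. On the support of $\mu_e$ we have $\hat a(u,v)=\re(v^*\xi u)$. The mean of its absolute value over $v$ is $I_2\|\xi u\|$. For a) we may assume that $|a|=1$, so that the eigenvalues $t_1,\dots,t_k$ of $\xi^*\xi$ on the range of $e$ have sum $1$. In an orthonormal basis of eigenvectors, concavity of the square root gives
\[
\|\xi u\|=\Big(\sum t_i|u_i|^2\Big)^{1/2}\ge\sum t_i|u_i| .
\]
The mean of the right-hand side is $I_1$, and this proves a).

For b), set $P_ef=\xi_f+\xi_f^*$, where $\xi_f=D\int f(u,v)\,vu^*\,d\mu_e$. For unit vectors $u_0$ and $v_0$ in the range and the kernel of $e$,
\[
\re(v_0^*\xi_fu_0)\le D\|f\|\int|\re(v_0^*v\;u^*u_0)|\,d\mu_e=\kappa\|f\| .
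\]
This is the required bound. Next,
\[
\int(v^*\xi u)\,vu^*\,d\mu_e=\int vv^*\,\xi\,uu^*\,d\mu_e=\frac{\xi}{k(n-k)} .
\]
In the complex case the corresponding integral with $\overline{v^*\xi u}$ vanishes, as one sees on replacing $v$ by $iv$. So in both cases $\xi_{\hat a}=\xi$.
\end{proof}

Given $\e,\eta>0$, choose an integer $N$ and a linear map $J$ from $M_n^s$ to the real space $\ell_\infty^N$ such that
\[
\|a\|\le\|Ja\|\le(1+\eta)\|a\| .
\]
For instance, one can evaluate $(1+\eta)\hat a$ on a sufficiently dense finite subset of $\Omega$. Let $X=J(G)$, let $Z$ be the closed $\e$-neighborhood of $X$ in $\ell_\infty^N$, and define $p$ on $X$ by $p(Je)=e$. Then $L(p)\le1$, and the bundle of $p$ is the tautological bundle.

\begin{theorem}\label{lower}
Let $q$ be any projection on $Z$, with values in $M_n$, whose restriction to $X$ is homotopic to $p$. Then $L(q)\ge\kappa_{k,n}/(1+\eta)$.
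\end{theorem}

\begin{proof}
We reduce to a linear problem by differentiating, an idea which goes back to Lindenstrauss \cite{Lin}. We may assume that $L(q)<\infty$. Since $Z$ is connected, $q$ has its values in $G$. Take $\delta\in(0,\e/2)$ with $2\delta L(q)<1$, and convolve $q$ with a smooth probability density supported in the ball of radius $\delta$. On the open $\e/2$-neighborhood of $X$ this gives a smooth function which is within $\delta L(q)$ of $q$ and whose derivative has norm at most $L(q)$. Composing it with $\Pi$, we get a smooth map $q'$ into $G$ which is homotopic to $q$ on this neighborhood. By \eqref{dPi} its derivative has norm at most
\[
L'=L(q)/(1-2\delta L(q)).
\]

The map $h=q'\circ J:G\to G$ is homotopic to the identity. So its degree modulo $2$ is $1$, and it is surjective. By the area formula there is an $e\in G$ at which its Jacobian has absolute value at least $1$. By the inequality of the arithmetic and geometric means, the sum of the singular values of $dh_e$, that is, its trace norm, is then at least $D$.

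Let $B:\ell_\infty^N\to\cT_{h(e)}$ be the derivative of $q'$ at $Je$, and let $a_1,\dots,a_N$ be the images under $B$ of the standard basis vectors. Since $\|\sum\pm a_j\|\le L'$ for all choices of signs, we have $\sum|\hat a_j|\le L'$ everywhere on $\Omega$. Part a) of Lemma \ref{average} gives $\sum|a_j|\le DL'/\kappa$. Now
\[
dh_e(a)=\sum_j(Ja)_j\,a_j ,
\]
and $|(Ja)_j|\le(1+\eta)|a|$ for $a\in\cT_e$. So the $j$-th term is an operator of rank at most one whose trace norm is at most $(1+\eta)|a_j|$. We conclude that $D\le(1+\eta)DL'/\kappa$. Now let $\delta\to0$.
\end{proof}

By the construction at the end of Section \ref{sec:setting}, the same lower bound holds for counterparts on a disjoint space $Y$, and it applies to $L(q)$ itself rather than only to $L(p\oplus q)$. For $k\le n/2$ we have $\kappa\ge(\sqrt2/\pi)\sqrt{kn}$. Since $\e$ was arbitrary, the order $\sqrt{kn}$ is best possible both in Theorem \ref{main} and in Corollary \ref{liponly}.

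One might hope to do better by representing the bundle on $Z$ with larger matrices. For real line bundles this does not change the order.

\begin{proposition}
In the example above, let $\bF=\bR$ and $k=1$. Let $q$ be a real projection on $Z$, of any size $n'$, whose bundle is isomorphic over $X$ to that of $p$. Then
\[
L(q)\ge(1+\eta)^{-1}\sqrt{2(n-1)/\pi}.
\]
\end{proposition}

\begin{proof}
Smooth $q$ as before to obtain $q'$, $L'$, and $h:G_{1,n}\to G_{1,n'}$. For rank one the norms $\|\cdot\|$ and $|\cdot|$ agree on tangent vectors, and the unit sphere is a Riemannian double cover of the Grassmann manifold. Each projective line in $G_{1,n}$ is a closed geodesic of length $\pi$ over which the tautological bundle is non-trivial. Its image under $h$ therefore lifts to a curve joining antipodal points, and so has length at least $\pi$. On averaging over the orthogonal group, we see that the mean of $|dh(a)|$ over all unit tangent vectors $a$ is at least $1$. The same is then true of $|dh(a)|^2$. So at some $e$ an orthonormal basis $\{a_i\}$ of $\cT_e$ satisfies $\sum|dh_e(a_i)|^2\ge n-1$.

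The little Grothendieck theorem \cite[\S5]{P} states that for a linear map $B$ from $\ell_\infty^N$ to a real Hilbert space, and vectors $w_i\in\ell_\infty^N$,
\[
\sum_i|Bw_i|^2\le\frac\pi2\,\|B\|^2\max_j\sum_i(w_i)_j^2 .
\]
Apply this to the derivative $B$ of $q'$ at $Je$, with $w_i=Ja_i$. The maximum on the right is at most $(1+\eta)^2$. Thus $n-1\le(\pi/2)(1+\eta)^2L'^2$, and we let $\delta\to0$.
\end{proof}

\section{The best constant at small distances}

\begin{notation}
For $0<k<n$ and $t>0$, let $\Lambda_{k,n}(t)$ be the infimum of the constants $C$ with the following property. Whenever $X$ is $\e$-dense in a compact metric space $Z$ and $\e r\le t$, every $p:X\to G_{k,n}$ with $L(p)\le r$ has an extension $q:Z\to G_{k,n}$ with $L(q)\le Cr$.
\end{notation}

\begin{theorem}\label{limit}
For $0<t<1/\sqrt8$ we have
\[
\kappa_{k,n}\le\Lambda_{k,n}(t)\le200\,(1-8t^2)^{-5/2}\,\kappa_{k,n}.
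\]
Moreover, $\Lambda_{k,n}(t)\to\kappa_{k,n}$ as $t\to0$.
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{lower}. For the upper bound we apply Theorem \ref{extend} to $p$ or to $1-p$, whichever has smaller rank. The rank is preserved because $\theta<1$. By \eqref{kappa},
\[
90\sqrt{n\min\{k,n-k\}}\le90\sqrt{2D}\le45\sqrt2\,\pi\kappa<200\kappa .
\]

For the limit, fix $\eta>0$, and let $\hat G=\{\hat e:e\in G\}\subset C(\Omega)$. We first construct a smooth map from a neighborhood of $\hat G$ to $G$ which sends $\hat e$ to $e$ and has derivative of norm at most $\kappa+\eta$ there. By the Hahn--Banach theorem there is a bounded linear map $Q:C(\Omega)\to M_n^s$ with $Q\hat a=a$ for all $a$. Near $\hat G$ the map $R_0=\Pi\circ Q$ is smooth and has values in $G$. We have $R_0(\hat e)=e$, and by \eqref{dPi} the derivative of $R_0$ at $\hat e$ has norm at most $\|Q\|$.

Let $P_e$ be as in Lemma \ref{average}. The tangent spaces vary continuously, so each $e\in G$ has a neighborhood such that $\|P_e\hat a-a\|\le\eta\|a\|/\|Q\|$ for all tangent vectors $a$ at points of that neighborhood. We combine finitely many $P_e$'s by a smooth partition of unity on $G$. This gives linear maps $A_e:C(\Omega)\to M_n^s$, smooth in $e$, with
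\[
\|A_e\|\le\kappa,\qquad\|A_e\hat a-a\|\le\eta\|a\|/\|Q\|\quad\text{for }a\in\cT_e .
\]
For $f$ near $\hat G$ define
\[
R(f)=\Pi\big(e+A_e(f-\hat e)\big),\qquad\text{where }e=R_0(f).
\]
Then $R$ is smooth and $R(\hat e)=e$. At $f=\hat e$, the derivative in a direction $g$ of the argument of $\Pi$ is
\[
A_eg+(a-A_e\hat a),\qquad\text{where }a=(dR_0)_{\hat e}(g)\in\cT_e .
\]
Its norm is at most $(\kappa+\eta)\|g\|$. By \eqref{dPi}, $\|dR\|\le\kappa+\eta$ on $\hat G$.

Let $M=\kappa+2\eta$, and note that $M>1$. Since $\hat G$ is compact, there is a $\delta>0$ such that $R$ is defined, with $\|dR\|\le M$, at all points within $2\delta$ of $\hat G$. Let $t>0$ be so small that $2(M+1)t\le(M-1)\delta$; in particular $t<\delta$. We claim that $R$ is $M$-Lipschitz on the set of points within $t$ of $\hat G$. Let $f,f'$ be within $t$ of $\hat e,\hat e'$ respectively. If $\|f-f'\|\le\delta$, we integrate $dR$ along the segment from $f$ to $f'$. If $\|f-f'\|>\delta$, we integrate along the segments from $f$ to $\hat e$ and from $f'$ to $\hat e'$, and get
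\begin{align*}
\|R(f)-R(f')\|&\le2Mt+\|e-e'\|\\
&\le\|f-f'\|+2(M+1)t\le M\|f-f'\| .
\end{align*}
This proves the claim.

Now let $p:X\to G$ satisfy $L(p)\le r$, where $\e r\le t$. Define $f_z\in C(\Omega)$ by the pointwise minimum
\[
f_z=\min_{x\in X}\big(\widehat{p(x)}+r\rho(z,x)\big).
\]
The map $z\mapsto f_z$ is $r$-Lipschitz and extends $x\mapsto\widehat{p(x)}$, so its values are within $t$ of $\hat G$. Then $q(z)=R(f_z)$ extends $p$, and $L(q)\le Mr$. Thus $\Lambda_{k,n}(t)\le\kappa+2\eta$ for all small $t$.
\end{proof}

For example, $\kappa_{1,2}$ is $1$ over $\bR$ and $4/\pi$ over $\bC$. The corresponding limit of the factor in Corollary 6.3 of \cite{R} is $\lambda_2$, which is at least $5/3$.

\section{The M\"obius strip and monopole bundles}

Let $Z=\bR/\bZ$, and let $X$ consist of $m\ge3$ equally spaced points, so that we can take $\e=1/(2m)$. Let $q_1(z)$ be the projection onto the line through $(\cos\pi z,\sin\pi z)$, which gives the M\"obius bundle, and let $q_0$ be a constant real projection of rank one. Let $p_0$ and $p_1$ be their restrictions to $X$. Section 9 of \cite{R} deduces from the general theory there that a path from $p_0$ to $p_1$ with values in $M_2(\bR)$ must have $\sup_tL(p_t)\ge m/42$. Here $\Delta(p_j,q_j)\le\sin(\pi/2m)\le1/2$, while the bundles of $q_0$ and $q_1$ are not isomorphic. So Theorems \ref{extend} and \ref{unique} give
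\[
\sup_tL(p_t)\ge m/\sqrt2 ,
\]
and this remains true for paths through real matrices of any size.

Finally, let $X=S^2$, with the round metric normalized as in \cite{R}. By Theorem 16.2 there, the monopole bundle of charge $j$ is given by a projection $p^j$ of size $|j|+1$ with $L(p^j)=|j|^{1/2}$. By Proposition 16.4 there, it is also given by a $2\times2$ projection whose Lipschitz constant is between $|j|$ and $\sqrt2|j|$. With these two choices, Theorem 6.5 of \cite{R} reaches charges of order $\e^{-2/3}$ and $\e^{-1}$ respectively. Theorem \ref{main} shows that for any $Y$ at Hausdorff distance at most $\e$ from $X$, the counterparts of $p^j$ exist and define a single isomorphism class of line bundles on $Y$ as soon as
\[
|j|<1/(8\e^2).
\]
This is comparable to the least number of points in an $\e$-dense subset of the sphere. Area measure satisfies the hypothesis of Proposition \ref{doubling} with $d=2$. So for $|j|\le1/(16\e^2)$ there is a counterpart $q$ with $L(p^j\oplus q)\le C|j|^{1/2}$, where $C$ is an absolute constant.

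\begin{thebibliography}{99}

\bibitem{ABS} M.~F. Atiyah, R.~Bott and A.~Shapiro, \emph{Clifford modules}, Topology \textbf{3} (1964), suppl.~1, 3--38.

\bibitem{BE} O.~Bousquet and A.~Elisseeff, \emph{Stability and generalization}, J. Mach. Learn. Res. \textbf{2} (2002), 499--526.

\bibitem{BDS} E.~Bru\`e, S.~Di Marino and F.~Stra, \emph{Linear Lipschitz and $C^1$ extension operators through random projection}, arXiv:1801.07533.

\bibitem{DK} C.~Davis and W.~M. Kahan, \emph{The rotation of eigenvectors by a perturbation. III}, SIAM J. Numer. Anal. \textbf{7} (1970), 1--46.

\bibitem{EMMZ} A.~Epasto, M.~Mahdian, V.~Mirrokni and M.~Zampetakis, \emph{Optimal approximation--smoothness tradeoffs for soft-max functions}, arXiv:2010.11450.

\bibitem{GL} Y.~Gordon and D.~R. Lewis, \emph{Absolutely summing operators and local unconditional structures}, Acta Math. \textbf{133} (1974), 27--48.

\bibitem{K} M.~Katz, \emph{The filling radius of two-point homogeneous spaces}, J. Differential Geom. \textbf{18} (1983), 505--511.

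\bibitem{La} F.~Latr\'emoli\`ere, \emph{The modular Gromov--Hausdorff propinquity}, Dissertationes Math. \textbf{544} (2019).

\bibitem{LN} J.~R. Lee and A.~Naor, \emph{Extending Lipschitz functions via random metric partitions}, Invent. Math. \textbf{160} (2005), 59--95.

\bibitem{Li} H.~Li, \emph{Smooth approximation of Lipschitz projections}, arXiv:0810.4695.

\bibitem{LMO} S.~Lim, F.~M\'emoli and O.~B. Okutan, \emph{Vietoris--Rips persistent homology, injective metric spaces, and the filling radius}, arXiv:2001.07588.

\bibitem{Lin} J.~Lindenstrauss, \emph{On nonlinear projections in Banach spaces}, Michigan Math. J. \textbf{11} (1964), 263--287.

\bibitem{Mc} E.~J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{Mi} M.~Miglioli, \emph{Geometry of infinite dimensional unitary groups: convexity and fixed points}, arXiv:2203.06315.

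\bibitem{N} Yu.~Nesterov, \emph{Smooth minimization of non-smooth functions}, Math. Program. \textbf{103} (2005), 127--152.

\bibitem{P} G.~Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. \textbf{49} (2012), 237--323.

\bibitem{R1} M.~A. Rieffel, \emph{Lipschitz extension constants equal projection constants}, arXiv:math/0508097.

\bibitem{R} M.~A. Rieffel, \emph{Vector bundles and Gromov--Hausdorff distance}, J. K-Theory \textbf{5} (2010), 39--103; arXiv:math/0608266.

\bibitem{R2} M.~A. Rieffel, \emph{Vector bundles for ``Matrix algebras converge to the sphere''}, arXiv:1711.04054.

\bibitem{SP} L.~Scoccola and J.~A. Perea, \emph{Approximate and discrete Euclidean vector bundles}, arXiv:2104.07563.

\bibitem{T} R.~Tinarrage, \emph{Computing persistent Stiefel--Whitney classes of line bundles}, J. Appl. Comput. Topol. \textbf{6} (2022), 65--125.

\bibitem{WXYZ} J.~Wang, Z.~Xie, G.~Yu and B.~Zhu, \emph{Filling radius, quantitative $K$-theory and positive scalar curvature}, arXiv:2311.15347.

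\end{thebibliography}

\end{document}
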